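\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\title{Periodicity characterization by spectral invariants\\ for Liouville domains}
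\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutt, Ramos and Tanny proved that a star-shaped domain in $\R^{2n}$ with periodic Reeb flow has $n$ equal equivariant capacities. We extend this to a characterization of Besse and Zoll flows for all $2n$-dimensional Liouville domains with $c_1=0$ whose positive equivariant symplectic homology is nonzero in some degree $\geq n$. No assumption on the action spectrum is needed. The main step shows that Besse forms on such domains are equivariantly perfect. We also express the volume of a Besse star-shaped domain through its capacities.
\end{abstract}

\section{Introduction and results}

Let $(W,\lambda)$ be a Liouville domain of dimension $2n\geq4$ with connected boundary $Y$, and let $\varphi^t$ be the Reeb flow of $\alpha=\lambda|_Y$. We call $W$ \emph{Besse} if $\varphi^T=\id$ for some $T>0$. By Wadsley's theorem this holds as soon as every orbit is closed. We call $W$ \emph{Zoll} if $T$ can be taken to be the minimal period of every orbit.

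Ginzburg, G\"urel and Mazzucchelli \cite{GGM} characterized these properties for convex domains by the coincidence of $n$ spectral invariants; see also \cite{Mat}. They also proved that a star-shaped domain \emph{with discrete action spectrum} is Besse if $n$ of its Ekeland--Hofer capacities agree. The opposite implication was obtained by Gutt, Ramos and Tanny, in terms of the capacities $c_k$ of \cite{GH}.

\begin{theorem*}[{\cite[Theorem 1]{GRT}}]
If $W\subset\R^{2n}$ is star-shaped and $\varphi^T=\id$, then $c_k(W)=\dots=c_{k+n-1}(W)=T$ for some $k$.
\end{theorem*}

Their proof goes through dynamical convexity and the one-dimensionality of filtered symplectic homology, neither of which holds for general Besse domains. We show that the theorem is nevertheless a general phenomenon.

All homology groups have rational coefficients unless indicated. Let $CH(W)$ be the positive $S^1$-equivariant symplectic homology, and let $U$ be its shift operator, of degree $-2$. The spectral invariant of $w\in CH(W)$ is
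\[
c(w):=\inf\{L>0:\ w\in\operatorname{im}(CH^L(W)\to CH(W))\}.
\]
We say that $W$ is \emph{positive} if $c_1(TW)=0$ and, in the grading given by some trivialization of $\det_{\mathbb C} TW$,
\[
CH_j(W)\neq0\quad\text{for some } j\geq n.
\]
This condition depends only on the completion of $W$, so it places no restriction on the contact form. It holds for:
\begin{itemize}
\item all domains with $c_1(TW)=0$ and vanishing symplectic homology, star-shaped ones among them;
\item fiberwise star-shaped domains in $T^*Q$, for $Q$ closed, simply connected and spin;
\item Milnor fibers of $\sum z_j^{a_j}$ with $\sum1/a_j>1$.
\end{itemize}

\begin{thmintro}\label{thm:main}
Let $W$ be a positive Liouville domain and $T>0$. Then $\varphi^T=\id$ if and only if there is $w\in CH(W)$ such that
\[
c(w)=c(Uw)=\dots=c(U^{n-1}w)=T.
\]
Moreover, $W$ is Zoll if and only if such a class exists for $T=\inf_{w'\neq0}c(w')$.
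\end{thmintro}

One implication needs no hypothesis on $W$ or on its action spectrum.

\begin{thmintro}\label{thm:converse}
Let $W$ be any Liouville domain and $0\neq w\in CH(W)$. Then $c(U^nw)<c(w)$. If $c(U^{n-1}w)=c(w)=T$, then $\varphi^T=\id$.
\end{thmintro}

The other implication comes from a computation of all spectral invariants of a Besse form. Let $Y_T$ be the fixed point set of $\varphi^T$, and $S_T$ its quotient by the flow. For Besse flows $S_T$ is a symplectic orbifold, and each component $S$ has a lower Conley--Zehnder index $\mu_-(S)$.

\begin{thmintro}\label{thm:perfect}
Let $W$ be a positive Besse Liouville domain. Then all the maps $CH^L(W)\to CH(W)$ are injective, and for every $T>0$
\[
\frac{\{w\in CH_*(W):c(w)\leq T\}}{\{w\in CH_*(W):c(w)<T\}}\ \cong\bigoplus_{S\in\pi_0(S_T)}H_{*-\mu_-(S)}(S).
\]
On the right, $U$ acts as a nonzero multiple of the cap product with $[d\alpha]$.
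\end{thmintro}

In other words, the Morse--Bott spectral sequence of $CH(W)$ degenerates. For convex domains the analogous perfectness of the Clarke functional is due to Mazzucchelli and Radeschi \cite[Theorem C]{MR}, and for star-shaped domains it follows from \cite{GRT}. For complements of smooth divisors, where the flow is Zoll, Diogo and Lisi \cite{DL} computed the Floer differential under monotonicity assumptions. The closest result for general Besse domains is that of Gathercole and Simeonov \cite{GS}, who obtain degeneration when no $S_T$ has odd cohomology. Theorem~\ref{thm:perfect} allows odd cohomology. It also does not require the usual index-positivity condition $\mu_->3-n$. Both conditions fail, for example, for $z_0^3+z_1^3+z_2^3+z_3^4$, whose shortest orbits form a two-torus with $\mu_-=0$.

Abreu and Macarini \cite[Section 2.1]{AM} record as an open problem that every Besse contact manifold should have periodic positive equivariant symplectic homology. We settle this for Liouville fillings with $c_1=0$. A non-equivariant periodicity theorem appears in \cite{GS}.

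\begin{corintro}\label{cor:periodic}
If $W$ is Besse and $c_1(TW)=0$, there is an even $P>0$ such that $CH_j(W)\cong CH_{j+P}(W)$ for all $j\geq n$.
\end{corintro}

For star-shaped domains we recover the theorem above, remove the discreteness assumption from its converse, and obtain the volume. The Zoll criterion below is \cite[Theorem 3]{GRT}; its proof there invokes the result of \cite{GGM} for discrete spectra.

\begin{thmintro}\label{thm:star}
Let $W\subset\R^{2n}$ be any smooth star-shaped domain and $T>0$. Then $\varphi^T=\id$ if and only if $c_k(W)=c_{k+n-1}(W)=T$ for some $k$, and $W$ is Zoll if and only if $c_1(W)=c_n(W)$. Whenever $c_k(W)=c_{k+n-1}(W)=T$,
\[
\operatorname{vol}(W)=\frac{T^n}{n!}\prod_{j=1}^{k-1}\frac{1}{2\sin\big(\pi c_j(W)/T\big)}.
\]
\end{thmintro}

The proof of Theorem~\ref{thm:converse} combines the Fadell--Rabinowitz index, used as in \cite{GGM}, with the Lusternik--Schnirelmann argument that Ginzburg and G\"urel \cite{GG} gave for isolated orbits. For Theorem~\ref{thm:perfect} we use Floer homology that is equivariant for both loop rotation and the Reeb flow. Different periods then carry different weights of a two-torus, which rules out differentials in the spirit of the Atiyah--Bott criterion \cite{AB}. The idea that the Reeb symmetry kills differentials goes back to contact homology \cite{EGH,Bou}. Loop rotation has been combined with globally defined circle actions in \cite{LJ,RZ}.

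Here the Reeb action need not extend over $W$, so the Borel construction has no filling. The main new ingredient is to fill it only away from a set of codimension two, and to show that the relevant trajectories stay away from the missing part. This is the only step that uses positivity. We do not know whether Theorem~\ref{thm:perfect} holds without it.

\section{Preliminaries}

We write $R$ for the Reeb vector field and $\Spec(Y)$ for the set of periods, which is closed and nowhere dense. The completion $\widehat W$ contains $SY=(0,\infty)\times Y$, where $\lambda=r\alpha$. We put $r=0$ on $\widehat W\setminus SY$ and extend $\varphi^t$ to $SY$ so that it preserves $r$.

\subsection{The Conley--Zehnder index of Besse flows}\label{sec:CZ}

Suppose that $\varphi^1=\id$, as we may after rescaling a Besse form. The flow is then a circle action with finite stabilizers. Hence $\Spec(Y)$ is a discrete set of rational numbers, and each $Y_T$ is a closed contact submanifold with tangent space $\ker(d\varphi^T-\id)$. By averaging, choose a cylindrical almost complex structure $J_0$ on $SY$ that is invariant under $\varphi^t$.

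Fix a trivialization of $\det_{\mathbb C}TW$, and thus of $\det_{\mathbb C}\xi$, where $\xi=\ker\alpha$. Let $\Delta\in\Z$ be the winding number of the loop $t\mapsto\det_{\mathbb C}(d\varphi^t|_{\xi_y})$, $t\in[0,1]$. It does not depend on $y$, because $Y$ is connected.

\begin{lemma}\label{lem:index}
Let $S$ be a component of $S_T$. Then $\mu_-(S)+\dim S\leq2T\Delta+n-1$, and replacing $T$ by $T+1$ adds $2\Delta$ to $\mu_-(S)$. If $\Delta>0$, then
\[
\mu_-(S)+n-3\geq0.
\]
\end{lemma}
\begin{proof}
The linearized flow along an orbit in $S$ is a path in $\mathrm U(n-1)$. Up to conjugation and homotopy with fixed ends, it is $t\mapsto\operatorname{diag}(e^{2\pi i\theta_jt})$, $t\in[0,1]$. Passing to an iterate of integer period shows that $\sum\theta_j=T\Delta$. The lowest index of a small nondegenerate perturbation is
\[
\mu_-(S)=\sum(2\lceil\theta_j\rceil-1),\qquad\text{and}\qquad\mu_-(S)+\dim S=\sum(2\lfloor\theta_j\rfloor+1).
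\]
This gives the first claim. The second follows because the $\theta_j$ modulo $\Z$ depend only on $\varphi^T$. Finally, $\mu_-(S)+n-3=2(\sum\lceil\theta_j\rceil-1)$, and $\sum\lceil\theta_j\rceil$ is an integer which is at least $T\Delta$.
\end{proof}

\subsection{Equivariant symplectic homology}\label{sec:SH}

We recall the Borel model \cite{Vit,BO17,GG,GH} for an arbitrary $W$. Fix $L\notin\Spec(Y)$ and $H=h(r)$, where $h=0$ on $[0,1]$, $h''>0$ on $(1,2)$, and $h'=L$ on $[2,\infty)$. The action is $\cA(x)=\int x^*\lambda-\int H\,dt$. For $0<T<L$, the one-periodic orbits on the level $h'(r)=T$ form a set $\Sigma_T\cong Y_T$. Their action $A_T=rh'(r)-h(r)$ is positive, continuous and strictly increasing in $T$. Fix a compatible $J$ which is cylindrical on $\{r\geq1\}$.

Let $E_0=S^{2N+1}$, with the Hopf action of $S^1=\R/\Z$, and let $f(z)=\sum j|z_j|^2$. Take a small generic perturbation $(H_{e,t},J_{e,t})$ of $(H,J)$, supported in $\{1<r<2\}$ and invariant under $(e,t)\mapsto(\theta\cdot e,t-\theta)$. Let $0<a<b<L$ with $a,b\notin\Spec(Y)$. A \emph{generator} is the $S^1$-orbit of a pair $(e,x)$, where $e\in\operatorname{Crit}f$ and $x$ is a one-periodic orbit of $H_e$ with action in $(A_a,A_b)$. When $c_1(TW)=0$, its degree $|x|$ is the Conley--Zehnder index of $x$ plus the Morse index of $e$. A \emph{trajectory} is the $S^1$-orbit of a solution of
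\begin{equation}\label{eq:floer}
\dot\eta=\nabla f(\eta),\qquad\partial_su+J_{\eta(s),t}\big(\partial_tu-X_{H_{\eta(s),t}}(u)\big)=0
\end{equation}
that converges to generators $x_\pm$ as $s\to\pm\infty$. The differential counts rigid trajectories modulo translation, with input $x_+$. The energy identity
\begin{equation}\label{eq:energy}
\int|\partial_su|^2\,ds\,dt=\cA(x_+)-\cA(x_-)+\int(\partial_sH_{\eta(s),t})(u)\,ds\,dt
\end{equation}
has an analogue on every subcylinder, and its last term tends to zero with the perturbation. Up to this error, the action of $u(s,\cdot)$ increases with $s$.

The direct limit of the homology as $N\to\infty$ is $CH^{(a,b)}(W)$, compatibly with the long exact sequences of action windows. For $a<\min\Spec(Y)$ it is $CH^b(W)$. That one Hamiltonian $H$ suffices is the usual continuation argument; cf.\ \cite[Section 2]{CGG}. When $c_1(TW)=0$, the limit stabilizes in each degree.

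The operator $U$ counts \emph{marked} trajectories, that is, those for which $\eta(0)$ lies over a fixed generic hyperplane of $\CP^N$ \cite[Section 2]{GG}. Using a linear subspace of codimension $d$ instead gives $U^d$. In particular $c(Uw)\leq c(w)$.

If $W$ is star-shaped, then $CH(W)$ has a basis $w_1,w_2,\dots$ with
\begin{equation}\label{eq:ball}
|w_k|=n-1+2k,\qquad Uw_{k+1}=w_k,\qquad Uw_1=0,\qquad c(w_k)=c_k(W);
\end{equation}
see \cite{GH,GG}.

\section{Coinciding spectral invariants force periodicity}

In this section $W$ is arbitrary, so $Y_T$ is only a compact set and $T$ need not be isolated in the spectrum. Let $\bu$ be the generator of $H^2(BS^1)$, and let $\check H$ denote \v Cech cohomology.

\begin{lemma}\label{lem:height}
We have $\bu^n=0$ in $\check H^*_{S^1}(\Sigma_T)$. If $Y_T\neq Y$, then $\bu^{n-1}=0$.
\end{lemma}
\begin{proof}
The circle acts on the compact set $\Sigma_T$ with finite stabilizers, so $\bu$ is nilpotent. By the Gysin sequence
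\[
\check H^{j+1}(Y_T)\longrightarrow\check H^j_{S^1}(\Sigma_T)\xrightarrow{\ \bu\ }\check H^{j+2}_{S^1}(\Sigma_T),
\]
multiplication by $\bu$ is injective for $j\geq2n-1$. Hence $\bu^n=0$. A proper compact subset of the connected manifold $Y$ has $\check H^{2n-1}=0$, since its small open neighborhoods have no closed component. In that case injectivity holds for $j\geq2n-2$, and so $\bu^{n-1}=0$.
\end{proof}

\begin{prop}\label{prop:window}
If $\bu^d=0$ in $\check H^*_{S^1}(\Sigma_T)$, then $U^d=0$ on $CH^{(a,b)}(W)$ whenever $a<T<b$ are close enough to $T$.
\end{prop}
\begin{proof}
Embed $\widehat W$ in a Euclidean space, and let $\pi_k$ send a loop to its Fourier coefficients of order at most $k$. This is an equivariant map to a finite-dimensional representation of $S^1$. The compact set $\Sigma_T$ is the inverse limit of the sets $\pi_k(\Sigma_T)$. By continuity of \v Cech cohomology, there are $k$ and an invariant open set $\cO\supset\pi_k(\Sigma_T)$ such that $\bu^d=0$ in $H^*_{S^1}(\cO)$.

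Consider solutions $u:\R\times S^1\to\{r\leq2\}$ of the Floer equation of $(H,J)$ all of whose loops $u(s,\cdot)$ have action in $[A_a,A_b]$. If $a,b$ are close to $T$, they all satisfy $\pi_k(u(0,\cdot))\in\cO$. Otherwise, letting $a,b\to T$, Floer compactness would produce a solution of zero energy and action $A_T$ with $\pi_k(u(0,\cdot))\notin\cO$. This is impossible, since such a solution is an element of $\Sigma_T$.

Fix such $a,b$; they do not depend on $N$. Now fix $N$. If the perturbation is small enough, every trajectory in this window, including the constant ones, satisfies $\pi_k(u(s,\cdot))\in\cO$ for all $s$. Indeed, translates of counterexamples would converge to a solution excluded in the previous paragraph. We therefore have an evaluation map
\[
\operatorname{ev}(\eta,u)=[\eta(0),\pi_k(u(0,\cdot))]\in\cO_N:=E_0\times_{S^1}\cO,
\]
which extends to the compactified moduli spaces.

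The operator $U^d$ counts intersections of $\operatorname{ev}$ with the preimage in $\cO_N$ of a linear subspace of codimension $d$. This preimage is a locally finite cycle in the oriented manifold $\cO_N$, and it is Poincar\'e dual to $\bu^d=0$. So it bounds a smooth locally finite rational chain, which we may take in general position. Counting intersections of $\operatorname{ev}$ with this chain gives a chain homotopy from $U^d$ to zero. As $N$ was arbitrary, the proposition follows.
\end{proof}

\section{Torus-equivariant Floer homology of Besse domains}\label{sec:torus}

Throughout this section $\varphi^1=\id$, $c_1(TW)=0$ and $\Delta>0$. Our goal is the following statement.

\begin{prop}\label{prop:injective}
The map $CH^b(W)\to CH^{b'}(W)$ is injective for all $b<b'$ outside the spectrum.
\end{prop}

Fix $L$, $H$ and $N$. Let $T_1<\dots<T_m$ be the periods below $L$, and use a window $(a,b)$ that contains all of them. For a small perturbation, each generator is close to some $\Sigma_{T_i}$; we call $i$ its \emph{level}.

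\subsection{A partial filling of the Borel construction}

\begin{setup}\label{setup}
\begin{enumerate}
\item Let $G=S^1\times S^1$ act on $E=E_0\times E_0$ by the two Hopf actions, and now write $f$ for $f(z)+f(z')$. Let $G$ act on $E\times S^1\times SY$ by
\[
(\theta,\tau)\cdot(e,t,x)=\big((\theta,\tau)\cdot e,\ t-\theta,\ \varphi^\tau x\big).
\]
Choose a small $G$-invariant perturbation $(H_{e,t},J_{e,t})$ of $(H,J_0)$, supported in $\{1<r<2\}$. Generators, and solutions of \eqref{eq:floer} in $SY$, are now taken modulo $G$. There are two kinds of marking, given by a hyperplane in either factor of $E/G=\CP^N\times\CP^N$.

\item Let $\sigma(z,z')$ be a complex linear function of $z'$ with no zeros on $\operatorname{Crit}f$. Put $Z=\sigma^{-1}(0)$ and $\vartheta=\frac1{2\pi}\arg\sigma:E\setminus Z\to\R/\Z$. Define a manifold $\cW$ by gluing the \emph{first chart} $E\times SY$ to the \emph{second chart} $(E\setminus Z)\times\widehat W$ via
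\[
(e,x)\longmapsto(e,\varphi^{-\vartheta(e)}x).
\]
The fiber of $\cW\to E$ is $SY$ over $Z$, and $\widehat W$ elsewhere. The action of $G$ extends to the second chart, where it is trivial on the factor $\widehat W$.

\item Put $\delta=|\sigma|+r:\cW\to(0,\infty)$. The set $\{\delta\geq\rho,\ r\leq2\}$ is compact for every $\rho>0$.

\item Choose a compatible almost complex structure on $\widehat W$ equal to $J_0$ on $\{r\geq1/2\}$. For $0<\epsilon<1$, let $J^\epsilon$ be its image under the map of the Liouville flow that multiplies $r$ by $\epsilon$. Choose a smooth function $K(r)$ equal to $0$ for $r\leq1/2$ and to $r$ for $r\geq1$, and put $K^\epsilon(r)=\epsilon K(r/\epsilon)$.
\end{enumerate}
\end{setup}

An \emph{$\epsilon$-trajectory} consists of a gradient line $\eta$ and a cylinder $u$ connecting two generators, with $u(s,t)$ in the fiber of $\cW$ over $\eta(s)$. We require that $u$ avoids $Z\times\{r\leq\epsilon\}$. Where $r>\epsilon$, it must solve \eqref{eq:floer} in the first chart. Where $r<1$ and $\eta(s)\notin Z$, it must solve
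\begin{equation}\label{eq:cap}
\nabla_su+J^\epsilon\partial_tu=0,\qquad\nabla_su:=\partial_su+(\vartheta\circ\eta)'(s)\,X_{K^\epsilon}(u),
\end{equation}
in the second chart. The two equations agree on their common domain, because $X_{K^\epsilon}=R$ there and $J_0$ is invariant.

The additional term changes neither the energy nor the index. For the energy, let $\Lambda$ be the one-form equal to $\lambda$ in the first chart where $r>\epsilon$, and to $\lambda+K^\epsilon d\vartheta$ in the second chart. These expressions agree on the overlap. With the convention $d\lambda(X_K,\cdot)=-dK$, a solution of \eqref{eq:cap} satisfies
\begin{equation}\label{eq:stokes}
|\nabla_su|^2\,ds\wedge dt=\big(d\lambda(\partial_su,\partial_tu)-(\vartheta\circ\eta)'\,\partial_t(K^\epsilon\circ u)\big)\,ds\wedge dt=d(u^*\Lambda).
\end{equation}
Since $\Lambda$ restricts to $\lambda$ on each fiber, \eqref{eq:energy} holds with no extra term.

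For the index, note that $\vartheta\circ\eta$ lifts to $\R$ on each interval where $\eta\notin Z$. Over such an interval the gluing map is isotopic to the identity. So the trivialization of the determinant bundle in the first chart extends, up to homotopy, along all of $u$. The expected dimension is therefore
\[
\kappa=|x_+|-|x_-|-1\quad\text{(unmarked)},\qquad\kappa=|x_+|-|x_-|-2\quad\text{(marked)}.
\]
As usual, the maximum principle gives $r\circ u\leq2$.

\subsection{Compactness}

\begin{lemma}\label{lem:gap}
Choose the perturbation, the hyperplanes and $\sigma$ generically. For every small $\rho>0$ there is $\epsilon\in(0,\rho)$ such that all $\epsilon$-trajectories are regular, and no marked or unmarked $\epsilon$-trajectory with $\kappa\leq1$ has
\[
\inf(\delta\circ u)\in[\rho,2\rho].
\]
\end{lemma}

\begin{proof}
A \emph{punctured trajectory} is a solution of \eqref{eq:floer} between two generators, with $u:(\R\times S^1)\setminus\Gamma\to SY$. Here $\Gamma$ is finite, possibly empty, and at each $\zeta\in\Gamma$ the map $u$ is asymptotic to a Reeb orbit $\gamma_\zeta$ at $r=0$. We extend $\delta\circ u$ continuously to a puncture $(s,t)$ by the value $|\sigma(\eta(s))|$, and define $\kappa$ by the same formulas as above.

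\smallskip\noindent\emph{Step 1: punctures avoid $Z$.}
Since $G$ acts freely on $E$, invariance puts no constraint on the perturbation over a local slice. All trajectories have their ends in $\{1<r<2\}$, where the perturbation is free. The usual transversality argument \cite{FHS,BO17} thus makes all punctured trajectories regular, together with all $\epsilon$-trajectories for $1/\epsilon\in\mathbb N$.

Let the punctures move, and let each $\gamma_\zeta$ vary in its Morse--Bott family. By the index formula \cite{Bou}, punctured trajectories then form manifolds of dimension
\[
\kappa-\sum_{\zeta\in\Gamma}\big(\mu_-(\gamma_\zeta)+n-3\big).
\]
By Lemma~\ref{lem:index} this is at most $\kappa$. In particular, nonconstant punctured trajectories have $\kappa\geq0$.

Now consider the points $[\eta(s)]\in E/G$, where $(s,t)$ is a puncture of a trajectory with $\kappa\leq1$. They are covered by countably many smooth images of manifolds of dimension at most one, and these do not depend on $\sigma$. Since $Z$ has real codimension two, a generic $\sigma$ vanishes at none of them. So $\delta\circ u>0$ everywhere on a punctured trajectory with $\kappa\leq1$.

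\smallskip\noindent\emph{Step 2: limits.}
Consider a sequence $(\eta_i,u_i)$ with fixed ends and $\kappa\leq1$. Assume that it consists either of punctured trajectories (put $\epsilon_i=0$), or of $\epsilon_i$-trajectories with $\epsilon_i\to0$ and $\delta\circ u_i\geq\rho$ for a fixed $\rho>0$. We claim that a subsequence converges to a finite chain of punctured trajectories.

Letting $\epsilon\to0$ stretches the neck along $Y$. The claim is thus the top-level part of SFT compactness \cite{BEHWZ}, in the form used for Floer cylinders in \cite[Section 5]{BO09} and \cite[Section 9.5]{CO}. Three points have to be checked in our setting.

First, the Hofer energy is bounded. On $\{\epsilon_i<r<1\}$ the map $u_i$ is $J_0$-holomorphic in the first chart. For a regular value $y\in(\epsilon_i,1)$ of $r\circ u_i$, put
\[
I_i(y)=\int_{\partial\{r\circ u_i\leq y\}}u_i^*\alpha.
\]
By Stokes' theorem and \eqref{eq:stokes}, $yI_i(y)$ is the energy of $u_i$ on $\{r\circ u_i\leq y\}$. So $I_i\geq0$, and $I_i(y)$ is uniformly bounded for $y\geq1/2$. As $u_i^*d\alpha\geq0$, the function $I_i$ is nondecreasing. It is therefore uniformly bounded, as required.

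Second, the extra term in \eqref{eq:cap} does not affect bubbling. Use the metric that is cylindrical on $\{r\geq\epsilon_i\}$ and corresponds, under the Liouville flow, to a fixed metric on $\{r\leq\epsilon_i\}\cong W$. Wherever $r\circ u_i\leq2\epsilon_i$ we have $|\sigma|\geq\rho/2$ for large $i$. The extra term is thus of order zero and bounded with all derivatives, so it disappears on rescaling the domain. Bubbles are ordinary finite-energy planes in $SY$ or $\widehat W$, and the bound on $I_i$ bounds their number.

Third, no part of the cylinder other than the bubbles falls to $r=0$. Away from finitely many points, a subsequence of any sequence of translates of $u_i$ has locally bounded derivatives. So it either converges in $SY$, or satisfies $r\circ u_i\to0$ locally uniformly. In the latter case, the action of a loop $u_i(s,\cdot)$ that avoids the bubble points would tend to zero. But these actions are at least $A_a>0$, up to the small error in \eqref{eq:energy}.

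This proves the claim. By exactness and monotonicity, no bubble forms at a removable singularity of the limit. Hence the convergence is smooth away from the punctures. Between consecutive pieces the cylinders are close to generators, where $\delta>1$. Since $\delta\geq|\sigma|$, with equality at punctures, we obtain:
\begin{equation}\label{eq:lsc}
\text{if }\ \inf(\delta\circ u_i)\to y<1,\ \text{ then }\ \delta\circ u\leq y\ \text{ at a point of some piece } u.
\end{equation}
If the pieces have expected dimensions $\kappa_1,\dots,\kappa_l$, then $\kappa=\sum\kappa_j+l-1$. By Step 1 all $\kappa_j\geq0$, and hence all $\kappa_j\leq1$.

\smallskip\noindent\emph{Step 3: conclusion.}
There are finitely many generators. By Step 1 and \eqref{eq:lsc}, $\delta\circ u$ has a positive lower bound over all punctured trajectories with $\kappa\leq1$. Take $2\rho<1$ below this bound. If the lemma failed for a sequence $\epsilon_i\to0$ with $1/\epsilon_i\in\mathbb N$, then \eqref{eq:lsc} would give a punctured trajectory with $\kappa\leq1$ and $\inf(\delta\circ u)\leq2\rho$. This is a contradiction.
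\end{proof}

Fix $\rho$ and $\epsilon$ as in the lemma, with $2\rho<1$ and $2\rho<|\sigma|$ on $\operatorname{Crit}f$. From now on we count only $\epsilon$-trajectories with $\delta\circ u\geq\rho$. These lie in a compact set on which the equation is defined, and the fibers of $\cW$ are exact. So they are compact up to breaking, and the pieces of a limit again satisfy $\delta\circ u\geq\rho$.

For $\kappa\leq1$, Lemma~\ref{lem:gap} shows that this condition is equivalent to $\inf(\delta\circ u)>2\rho$. It is therefore open, and is preserved by gluing. Thus the one-dimensional moduli spaces have exactly the usual boundary. With the usual coherent orientations we obtain a chain complex $C'$, and the two markings give chain maps $U,V:C'\to C'$ of degree $-2$. By \eqref{eq:energy}, none of these operators increases the level.

Let $C\subset C'$ be spanned by the generators with $z'$ at the minimum of $f$. Along a trajectory with such an input, $z'$ is constant. Then $\vartheta\circ\eta$ is constant and the condition $\delta\circ u\geq\rho$ is automatic. In the second chart, the equation is the ordinary equation \eqref{eq:floer} on $\widehat W$. Hence $C$ is a subcomplex, and it is the complex of Section~\ref{sec:SH}.

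\subsection{Vanishing of the connecting maps}

Let $F_i$ and $F_i'$ be the homologies of the parts of $C$ and $C'$ of level at most $i$. Let $Q_i$ and $Q_i'$ be the homologies of the subquotients of level exactly $i$. Write $H^*(BG)=\Q[\bu,\bv]$. The following Morse--Bott computation is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:local}
For a small enough perturbation,
\[
Q_i\cong H_*(E_0\times_{S^1}\Sigma_{T_i}),\qquad Q_i'\cong H_*(E\times_G\Sigma_{T_i}),
\]
with degrees shifted by $\mu_-$ on each component. The map $Q_i\to Q_i'$ is induced by inclusion, and $U,V$ are the cap products with $\bu,\bv$. The statement about $Q_i$ does not require $\Delta>0$.
\end{lemma}

Loop rotation acts on $\Sigma_T$ with finite stabilizers and with connection form $\alpha/T$. Therefore
\begin{equation}\label{eq:quotient}
H^{S^1}_*(\Sigma_T)\cong H_*(S_T),\qquad\bu=\pm[d\alpha]/T.
\end{equation}

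\begin{lemma}\label{lem:weights}
Let $T\in\Spec(Y)$. On $H^G_*(\Sigma_T)$, the cap product with $(T\bu+\bv)^n$ vanishes, and the cap product with $T'\bu+\bv$ is surjective for every rational $T'\neq T$. Moreover, $H^{S^1}_*(\Sigma_T)\to H^G_*(\Sigma_T)$ is injective.
\end{lemma}
\begin{proof}
The element $(\theta,\tau)$ acts on $\Sigma_T\cong Y_T$ by $\varphi^{T\theta+\tau}$. Write $T=p/q$ in lowest terms. Then $\varphi^{1/q}=\id$ on $Y_T$. So the action factors through the primitive character $p\theta+q\tau$, and the quotient circle acts with finite stabilizers. Completing this character to a basis, we get
\[
H^*_G(\Sigma_T)=H^*(S_T)[\mathbf y],
\]
where $p\bu+q\bv$ lies in $H^2(S_T)$ and $\mathbf y$ is a linear form in $\bu,\bv$ independent of $p\bu+q\bv$. The first claim follows from $\dim S_T\leq2n-2$.

For $T'\neq T$, the coefficient of $\mathbf y$ in $T'\bu+\bv$ is a nonzero rational number. Multiplication by this class is therefore injective, and the dual map is surjective. Finally, the composition $H^{S^1}_*(\Sigma_T)\to H^G_*(\Sigma_T)\to H_*(S_T)$ is the isomorphism \eqref{eq:quotient}.
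\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:injective}]
Fix a degree $j_0$. Take $N$ so large that, in degrees up to $j_0+1+2nm$, the groups of Lemma~\ref{lem:local} agree with the equivariant homologies of $\Sigma_{T_i}$. The inclusion $C\subset C'$ gives a map of exact sequences
\[
\begin{array}{ccccccc}
Q_i&\xrightarrow{\ \partial\ }&F_{i-1}&\longrightarrow&F_i&\longrightarrow&Q_i\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
Q'_i&\xrightarrow{\ \partial'\ }&F'_{i-1}&\longrightarrow&F'_i&\longrightarrow&Q'_i.
\end{array}
\]
The operators $P_l=(T_lU+V)^n$ commute with the maps in the lower row. By Lemma~\ref{lem:weights}, $P_i$ vanishes on $Q_i'$, so it maps $F_i'$ into the image of $F'_{i-1}$. By induction, $P_1\cdots P_i$ vanishes on $F_i'$.

Let $x\in Q_i'$ have degree at most $j_0+1$. Again by Lemma~\ref{lem:weights}, $x=P_1\cdots P_{i-1}x'$ for some $x'\in Q_i'$. Hence
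\[
\partial'x=P_1\cdots P_{i-1}\,\partial'x'=0.
\]

Now assume that $F_{i-1}\to F'_{i-1}$ is injective in degrees $\leq j_0$, as is trivially the case for $i=1$. The left square shows that $\partial=0$ in degrees $\leq j_0+1$. So both rows give short exact sequences in degrees $\leq j_0$. Since $Q_i\to Q_i'$ is injective in these degrees, so is $F_i\to F_i'$, and the induction continues.

We conclude that all maps $F_{i-1}\to F_i$ are injective in degrees $\leq j_0$, for all large $N$. Since $j_0$ and $L$ were arbitrary, the proposition follows.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $T=c(w)$, which is positive. Put $d=n-1$ if $Y_T\neq Y$, and $d=n$ otherwise. By Lemma~\ref{lem:height} and Proposition~\ref{prop:window}, there are $a<T<b$ outside the spectrum with $U^d=0$ on $CH^{(a,b)}(W)$. Lift $w$ to $\tilde w\in CH^b(W)$. By exactness, $U^d\tilde w$ comes from $CH^a(W)$. Hence $c(U^dw)\leq a<T$, which gives both assertions.
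\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Rescale so that $\varphi^1=\id$. If $T$ is the only period in $(a,b)$, then Lemma~\ref{lem:local} and \eqref{eq:quotient} give
\[
CH_*^{(a,b)}(W)\cong\bigoplus_{S\in\pi_0(S_T)}H_{*-\mu_-(S)}(S),
\]
with the stated action of $U$. If $\Delta\leq0$, Lemma~\ref{lem:index} shows that all these groups vanish in degrees $\geq n$. Then so does $CH(W)$, contrary to positivity. Thus $\Delta>0$ and Proposition~\ref{prop:injective} applies. It follows that $CH^a(W)\subset CH^b(W)\subset CH(W)$, and that $CH^b(W)/CH^a(W)=CH^{(a,b)}(W)$.
\end{proof}

The same argument shows that every Besse domain with $c_1(TW)=0$ and $\Delta>0$ is positive. This covers the Milnor fibers in the introduction, for which $\Delta$ is a positive multiple of $\sum1/a_j-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the class $w$ exists, then $\varphi^T=\id$ by Theorem~\ref{thm:converse}. Conversely, let $\varphi^T=\id$. Then $S_T$ is a closed symplectic orbifold of dimension $2n-2$. By Theorem~\ref{thm:perfect} there is $w$ with $c(w)\leq T$ that projects to $[S_T]$. For $0\leq j\leq n-1$, the class $U^jw$ projects to a nonzero multiple of $[d\alpha]^j\cap[S_T]\neq0$. Hence $c(U^jw)=T$.

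Each of the two conditions in the last assertion implies that $W$ is Besse. In that case Theorem~\ref{thm:perfect} gives $\inf_{w'\neq0}c(w')=\min\Spec(Y)$. The flow is Zoll exactly when this number is a common period, so the first assertion completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
Rescale so that $\varphi^1=\id$. If $\Delta\leq0$, we saw that $CH_j(W)=0$ for $j\geq n$. Otherwise apply Theorem~\ref{thm:perfect} and put $P=2\Delta$. By Lemma~\ref{lem:index}, for $j\geq n$ the periods $T\leq1$ contribute nothing to $CH_{j+P}(W)$. The contribution of $S_{T+1}$ to $CH_{j+P}(W)$ equals that of $S_T$ to $CH_j(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
The filtration respects degrees. So the spectral invariant of a nonzero combination of the classes $w_j$ in \eqref{eq:ball} is that of its highest term. The two equivalences now follow from Theorem~\ref{thm:main}.

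For the volume, rescale so that $T=1$. Let $T'$ be a period. By \eqref{eq:ball}, the quotient in Theorem~\ref{thm:perfect} at $T'$ is spanned by consecutive classes $w_j$, and the kernel of $U$ on it is one-dimensional. This kernel contains $H_0(S_{T'})$, so $S_{T'}$ is connected. Comparing the extreme degrees shows that $T'$ occurs exactly $(\dim Y_{T'}+1)/2$ times among the capacities, as in \cite[Theorem 2]{GRT}. In particular $c_j(W)<1$ if and only if $j<k$.

For a positive integer $q$, put
\[
m_q=\tfrac12(\dim Y_{1/q}+1),\qquad v_q=\int_{Y_{1/q}}\alpha\wedge(d\alpha)^{m_q-1},
\]
with $m_q=0$ and $v_q=1$ if $Y_{1/q}$ is empty. We have $Y_{l/q}=Y_{1/q}$ for $l$ prime to $q$. The cyclotomic polynomial $\Phi_q$, $q\geq2$, satisfies $\Phi_q(1)=p$ if $q$ is a power of a prime $p$, and $\Phi_q(1)=1$ otherwise. Therefore
\[
\prod_{j<k}2\sin(\pi c_j(W))=\prod_{q\geq2}\Phi_q(1)^{m_q}=\prod_{p\text{ prime}}p^{\,m_p+m_{p^2}+\cdots}.
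\]
As $v_1=n!\operatorname{vol}(W)>0$, it remains to show that $v_1\in\Q$ and that $\ord_pv_1=-\sum_{i\geq1}m_{p^i}$ for every prime $p$.

Let $q\mid q'$ be powers of $p$, possibly equal to $1$, with $Y_{1/q'}\neq\emptyset$. Write $d=m_{q'}$. By Smith theory, $Y_{1/q'}\subset S^{2n-1}$ is a homology sphere over $\Z/p$, and hence over the localization $\Z_{(p)}$. The circle $\mathbb T_q=\R/\frac1q\Z$ acts on it with connection form $\beta=q\alpha$. In the Cartan model, the differential of $\beta\wedge\sum_{j<d}(d\beta)^{d-1-j}\bu^j$ is $-\bu^d$. So $[\beta\wedge(d\beta)^{d-1}]$ transgresses to $\pm\bu^d$. The integral generator of the top cohomology thus transgresses to $e\bu^d$, where $0\neq e\in\Z_{(p)}$ and
\[
e^{-1}=\pm q^{d}v_{q'},\qquad H^*_{\mathbb T_q}(Y_{1/q'};\Z_{(p)})=\Z_{(p)}[\bu]/(e\bu^d).
\]
In particular $v_{q'}\in\Q$.

On $Y_{1/q}\setminus Y_{1/(pq)}$ the stabilizers of $\mathbb T_q$ have order prime to $p$. The equivariant cohomology of the pair $(Y_{1/q},Y_{1/(pq)})$ over $\Z_{(p)}$ is therefore that of the quotient pair, and it vanishes in high degrees. Comparing the cases $q'=q$ and $q'=pq$ in a high even degree gives
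\[
\ord_p(q^{m_q}v_q)=\ord_p(q^{m_{pq}}v_{pq})=\ord_p\big((pq)^{m_{pq}}v_{pq}\big)-m_{pq}.
\]
With our conventions this also holds when $Y_{1/(pq)}$ is empty. Summing over $q=1,p,p^2,\dots$ finishes the proof.
\end{proof}

\appendix
\section{Equivariant homology of a Morse--Bott family}\label{app}

We prove Lemma~\ref{lem:local} by a local version of the argument of Piunikhin, Salamon and Schwarz \cite{PSS}. For the circle, compare \cite[Appendix B]{KvK}. Put $T=T_i$. We treat $(E,G)$; the proof for $(E_0,S^1)$ is the same.

\smallskip\noindent\emph{Localization.}
All cylinders below have both ends near $\Sigma_T$, so their energy tends to zero with the perturbation. They are $J_0$-holomorphic in $\{1/2<r<1\}$, and so by monotonicity they cannot reach $r=3/4$. Thus they lie in the first chart, in the compact region $\{3/4\leq r\leq2\}$, independently of $\epsilon$ and $\rho$. Ordinary Floer compactness applies, and breaking occurs only at orbits near $\Sigma_T$. Since $h''>0$ and $TY_T=\ker(d\varphi^T-\id)$, the manifold $\Sigma_T$ is Morse--Bott for $H$. A Floer cylinder of $(H,J_0)$ with both ends on $\Sigma_T$ has zero energy. It is therefore independent of $s$, and regular.

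\smallskip\noindent\emph{Orientations.}
Along $x\in\Sigma_T$, the asymptotic operator of $(H,J_0)$ is the sum of two terms. The first is the asymptotic operator of the Hamiltonian $Tr$, which is complex linear because $\varphi^t$ preserves $J_0$. The second is a semidefinite term coming from $h''$, acting on the span of $\partial_r$ and $R$. After adding a small multiple of the identity with the same sign, we can scale the second term to zero through invertible operators. The determinant lines of the corresponding capping operators thus carry complex orientations, which are continuous in $x$ and $G$-invariant. Reversing the sign of the small weight changes these lines by $\det T\Sigma_T$, which is oriented by the contact form. Hence no local coefficients appear; cf.\ \cite[Lemma 8.7]{KvK}.

\smallskip\noindent\emph{The maps.}
Choose a Morse--Smale pair on the closed manifold $M=E\times_G\Sigma_T$. Choose generic invariant $s$-dependent data close to $(H,J_0)$, equal to the given perturbation for $s\leq-1$ and to $(H,J_0)$ for $s\geq0$. Consider solutions $(\eta,u)$ in which $\eta$ is defined only on $(-\infty,0]$; for $s\geq0$ the equation for $u$ does not involve $\eta$. We require convergence to a generator of level $i$ at $-\infty$, and to $\Sigma_T$ at $+\infty$. Counting solutions for which $[\eta(0),u(+\infty)]\in M$ lies in a given descending manifold defines a map $\Phi$ from the Morse complex of $M$ to the complex of level $i$. Exchanging the two ends, and using ascending manifolds, defines a map $\Psi$ in the other direction.

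No nonconstant cylinder can break off at the Morse--Bott end, so $\Phi$ and $\Psi$ are chain maps. By the index formula, $\Phi$ raises degrees by $\mu_-$ and $\Psi$ lowers them by $\mu_-$.

To compute $\Psi\Phi$, glue at the generator, shrink the resulting finite gradient segment in $E$ to a point, and switch off the perturbation. Only cylinders independent of $s$ remain. They are parametrized by $M$ and induce the identity on Morse homology. To compute $\Phi\Psi$, glue at the critical point, shrink the gradient segment in $M$ to a point, and glue along $\Sigma_T$. The result is a continuation map from the perturbed data to themselves, which is homotopic to the identity. Hence $\Phi$ and $\Psi$ are inverse isomorphisms on homology.

Sliding a marked point along $\eta$, and then along the gradient line in $M$, gives chain homotopies that identify $U$ and $V$ with the cap products by $\bu$ and $\bv$. Finally, if the input of $\Psi$ lies in $C$, then the second component of $\eta$ is constant at the minimum. The moduli space is then the one defined for $(E_0,S^1)$, and it evaluates into $E_0\times_{S^1}\Sigma_T\subset M$. So $Q_i\to Q_i'$ is induced by this inclusion. \qed

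\end{document}
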